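\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}^{1}}
\def\Et{\overline{E}_{t}}
\def\iup{{\widetilde{\iota}}}

\title[D-finiteness of weighted quadrant walks]{Weighted quadrant walks:\\ a short proof of the criterion for D-finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dreyfus, Elvey Price and Raschel proved that the generating function of a weighted small step walk in the quarter plane satisfies a linear differential equation in any given one of its three variables if and only if the group of the walk is finite. We give a short, self-contained proof. An equation in the length variable yields equations in the two other variables by the chain rule. When the group is finite, one residue computation reduces the problem to integrals of algebraic functions. When it is infinite, a single value of the length variable is enough. Differential transcendence and decoupling functions play no role.
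\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Walks in the positive quadrant}
Attach to each $(i,j)\in\{0,\pm1\}^2$ a weight $d_{i,j}\geq0$, the total weight being $1$, and let $\mathcal S$ be the set of steps of positive weight. Fix a starting point $P_0=(i_0,j_0)\in\N^2$, for instance the origin. Let $q_{i,j,n}$ be the probability that the random walk with these transition probabilities goes from $P_0$ to $(i,j)$ in $n$ steps without leaving $\N^2$, and set
\[
Q(x,y,t)=\sum_{i,j,n\geq0}q_{i,j,n}\,x^iy^jt^n .
\]
A function of several variables is \emph{$\partial_v$-finite} if it satisfies a non-zero linear differential equation in the variable $v$, whose coefficients are rational functions of all the variables. It is \emph{D-finite} if this holds for every $v$. Write
\[
S(x,y)=\sum_{i,j}d_{i,j}x^iy^j=\frac{A_{-1}(x)}{y}+A_0(x)+A_1(x)y=\frac{B_{-1}(y)}{x}+B_0(y)+B_1(y)x .
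\]
The \emph{group of the walk} is the group $G$ generated by the birational involutions
\[
\iota_1(x,y)=\Bigl(x,\frac{A_{-1}(x)}{A_1(x)\,y}\Bigr),\qquad
\iota_2(x,y)=\Bigl(\frac{B_{-1}(y)}{B_1(y)\,x},y\Bigr).
\]

\subsection*{Classification of quadrant walk models}
Throughout, we assume:
\begin{itemize}
\item[(H)] No closed half-plane bounded by a line through the origin contains $\mathcal S$, except possibly the half-plane $\{i+j\geq0\}$.
\end{itemize}
In particular $A_{\pm1}$ and $B_{\pm1}$ are non-zero. The model is \emph{singular} if $\mathcal S\subset\{i+j\geq0\}$, and \emph{non-singular} otherwise. Up to symmetry and to the step $(0,0)$, these are the $5+74$ step sets of \cite{BMM}, with arbitrary weights.

The models violating (H) are trivial or reduce to a half-plane problem, and $Q$ is then algebraic \cite[Sec.~2]{BMM}. They are also set aside in \cite[Sec.~2]{DEPR}. No criterion in terms of $G$ can cover them, since their group may be undefined or infinite. For example, the steps $(-1,1),(1,-1),(-1,-1)$ give $Q=1$ when $P_0=(0,0)$, while $G$ is conjugate to the group of a singular model, which is infinite (Lemma~\ref{lem:sing}).

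For unweighted models, the link between $G$ and D-finiteness was established in \cite{BMM,BK} for finite groups and in \cite{MR,KR,MM} for infinite groups. Weighted models were treated for fixed $t$ in \cite{DR,EP}, and in all three variables by Dreyfus, Elvey Price and Raschel \cite{DEPR}. Hardouin \cite{Ha} then found a second proof for infinite groups. The weights giving a finite group have recently been classified \cite{EHR,DrRa}, but we shall not need this.

\subsection*{Main results}
Our purpose is to give a simpler proof of the main theorem of \cite{DEPR}.

\begin{thm}[{\cite[Thm~1]{DEPR}}]\label{thm:main}
Under {\rm(H)}, the four statements below are equivalent.
\begin{enumerate}
\item The group $G$ is finite.
\item The series $Q$ is $\partial_x$-finite.
\item The series $Q$ is $\partial_y$-finite.
\item The series $Q$ is $\partial_t$-finite.
\end{enumerate}
\end{thm}

It is the conjunction of the next three statements. The first one gives $(4)\Rightarrow(2)$.

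\begin{thm}\label{thm:t}
If $Q$ is $\partial_t$-finite, then $Q$ is D-finite.
\end{thm}

The variable $t$ is the delicate one in the two existing proofs of $(4)\Rightarrow(1)$. Both first reduce to models with a decoupling function, through the classification of differentially algebraic models \cite{DHRS,DH,HS,Dr}. Then \cite{DEPR} studies how poles and periods move with $t$, while \cite{Ha} uses difference algebra on Tate curves. In Section~\ref{sec:t} we prove Theorem~\ref{thm:t} in a few lines, directly from the functional equation, by taking $x$ and $y$ as coordinates on the surface $tS(x,y)=1$. We have not seen this argument elsewhere.

\begin{thm}\label{thm:finite}
If $G$ is finite, then $Q$ is D-finite.
\end{thm}

In \cite{DEPR}, this rests on a theorem that recovers the nature of a family of elliptic functions from its poles and principal parts, and on formulas for the derivatives of $\wp$ and $\zeta$ with respect to their invariants. Section~\ref{sec:finite} replaces all this by one Cauchy integral, whose contours are chosen so that the generating functions contribute no pole. Cauchy integrals built on a gluing function go back to \cite{FIM,Ra}. That this function is algebraic for finite groups is observed in \cite{Ra} for unweighted models, and a statement close to our Lemma~\ref{lem:w} is proved in \cite[Sec.~4.2]{DEPR}. The step from integrals to differential equations is Lipshitz's counting argument \cite{Li88}.

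\begin{thm}\label{thm:infinite}
If $G$ is infinite, then $Q$ is neither $\partial_x$-finite nor $\partial_y$-finite.
\end{thm}

This is proved in Section~\ref{sec:infinite}, with $t$ fixed. The idea of producing infinitely many poles comes from \cite{MR,KR}, and from \cite{EP} for weighted models; we claim no novelty for it. One also has to rule out rational solutions, which is done in \cite[Lem.~8.16]{EP}, and in \cite{Ha} by examining the poles of decoupling functions. We deduce it from the positivity of an escape probability after an exponential change of measure, a familiar tool for walks in cones \cite{IL,GR}.

Beyond textbook material, we use only the closure properties (D1)--(D3) and the classical formulas \eqref{eq:x} and \eqref{eq:mult} stated below. The separate criterion for algebraicity \cite[Thm~4]{DEPR} is not treated here.

\section{Preliminaries on the kernel curve and its covering}\label{sec:prel}

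The content of this section is classical \cite{BMM,FIM,KR,DR,DHRS}. We include proofs of the few facts that we need.

\subsection*{D-finite functions}
We use the following standard properties of analytic germs, see \cite[Sec.~2]{Li89}.
\begin{itemize}
\item[(D1)] The $\partial_v$-finite functions form a ring containing the algebraic functions.
\item[(D2)] D-finiteness is preserved by an invertible local change of variables given by algebraic functions.
\item[(D3)] Differential equations persist under analytic continuation. If $f$ is $\partial_v$-finite and $u\neq v$ is another variable, then $f|_{u=0}$ is $\partial_v$-finite. (Take polynomial coefficients, not all divisible by $u$, and set $u=0$.)
\end{itemize}

\subsection*{Functional equation}
Let $K(x,y,t)=xy(1-tS(x,y))$ be the kernel, and let $M(x,y)=x^{i_0+1}y^{j_0+1}$. An \emph{exit path} is a path from $P_0$ whose last point, and only that one, lies outside $\N^2$. To an exit path of length $n$ ending at $(i,j)$, assign its probability times $x^{i+1}y^{j+1}t^n$. Let $F_1(x,t)$ be the sum of these terms over the exit paths with $i\geq0$ (so that $j=-1$), and $F_2(y,t)$ the sum over those with $i=-1$. Appending a step to a quadrant walk gives either a quadrant walk or an exit path. Hence
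\begin{equation}\label{eq:func}
K(x,y,t)Q(x,y,t)=M(x,y)-F_1(x,t)-F_2(y,t).
\end{equation}
Since $F_1(0,t)=0$, it follows that
\begin{equation}\label{eq:sections}
F_1=(KQ)(0,0,t)-(KQ)(x,0,t),\qquad F_2=-(KQ)(0,y,t).
\end{equation}
All these series converge when $|t|<1$ and $|x|,|y|<|t|^{-1/2}$. In this domain,
\begin{equation}\label{eq:oncurve}
F_1(x,t)+F_2(y,t)=M(x,y)\qquad\text{whenever }K(x,y,t)=0.
\end{equation}

\subsection*{Kernel curve}
Let $\Et\subset\PP\times\PP$ be the curve of bidegree $(2,2)$ defined by $K=0$.

\begin{lem}\label{lem:smooth}
For all but finitely many $t\neq0$, the curve $\Et$ is smooth if the model is non-singular, and the origin is its only singular point if the model is singular.
\end{lem}

\begin{proof}
A singular point in $(\C^*)^2$ requires $1/t$ to be one of the finitely many critical values of $S$. A point $(x,0)$ with $x\in\C^*$ lies on $\Et$ only if $x$ is one of the finitely many roots of $A_{-1}$. There $\partial_yK=x(1-tA_0(x))$, which vanishes for at most one $t$. The origin is a singular point exactly when $d_{-1,-1}=d_{-1,0}=d_{0,-1}=0$, that is, when $\mathcal S\subset\{i+j\geq0\}$. The other three sides and corners are treated in the same way, after inverting or exchanging $x$ and $y$; by (H), none of these corners is a singular point.
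\end{proof}

From now on, any fixed value of $t$ satisfies $0<|t|<1$ and avoids these exceptions.

\subsection*{Group of the walk}
The group $G$ is finite if and only if $\sigma=\iota_2\circ\iota_1$ has finite order. It preserves $S$. When $\Et$ is irreducible, $\iota_1$ and $\iota_2$ act on it by exchanging the two points in the fibres of $x$ and of $y$ respectively. A birational map other than the identity fixes only finitely many curves pointwise. So if $G$ is infinite, then $\sigma$ has infinite order on $\Et$ for all but countably many $t$.

\subsection*{Parametrization}
We first deal with singular models.

\begin{lem}\label{lem:sing}
Let the model be singular and $t\in(0,1)$. Then $\Et$ is irreducible and rational. On its normalization there is a coordinate $s\in\PP$ such that $s=0$ and $s=\infty$ lie over the origin, $\iota_1$ and $\iota_2$ exchange these two points, and $\sigma(s)=ps$ with $p>1$. In particular $G$ is infinite.
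\end{lem}

\begin{proof}
By (H), $d_{1,-1}$ and $d_{-1,1}$ are positive. The slopes $\lambda$ of the tangents at the origin satisfy $\lambda=t(d_{1,-1}+d_{0,0}\lambda+d_{-1,1}\lambda^2)$. Comparing the two sides at $0$, $1$ and $\infty$, we find two roots $0<\lambda_0<1<\lambda_\infty$. So the origin is a node. Two curves whose bidegrees add up to $(2,2)$ have intersection number at least $2$, which a single node cannot account for. Thus $\Et$ is irreducible, and it is rational because it has arithmetic genus one and a node.

Put $s=0$ and $s=\infty$ on the branches of slopes $\lambda_0$ and $\lambda_\infty$. These points are the zeros of both $x$ and $y$, so both involutions exchange them, and $\sigma(s)=ps$ for some $p$. To first order near $s=0$, the map $\iota_1$ sends $(x,\lambda_0x)$ to $(x,\lambda_\infty x)$, which $\iota_2$ sends to $(\lambda_\infty x/\lambda_0,\lambda_\infty x)$. Hence $p=\lambda_\infty/\lambda_0$.
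\end{proof}

In the rest of this section the model is non-singular. Then $\Et$ is a smooth curve of bidegree $(2,2)$, hence a torus, and $x$ and $y$ are double covers of $\PP$ with four branch points each. The finite branch points of $x$ are the roots of the discriminant $\Delta(x)$ of $K$ with respect to $y$.

\begin{lem}\label{lem:annuli}
Two roots of $\Delta$ lie in the open unit disc. Each of the sets $\{|x|=1\}$ and $\{|y|=1\}$ in $\Et$ consists of two circles. These four circles are disjoint and non-contractible, and they cut $\Et$ into four annuli. In cyclic order, the annuli are
\[
\{|x|<1<|y|\},\quad\{|x|,|y|<1\},\quad\{|y|<1<|x|\},\quad\{|x|,|y|>1\}.
\]
\end{lem}

\begin{proof}
When $|x|=|y|=1$ we have $|tS|<1$. By Rouch\'e's theorem, for $|x|=1$ one root $y\in\PP$ of $K$ satisfies $|y|<1$, and the other $|y|>1$. This gives two circles over $|x|=1$. It also shows that $\Delta$ has no zero on the unit circle, for any $|t|<1$. As $\Delta=x^2$ at $t=0$, exactly two branch points lie in the unit disc.

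Therefore $\{|x|<1\}$ and $\{|x|>1\}$ are double covers of a disc with two branch points, that is, annuli. So neither circle over $|x|=1$ separates $\Et$. The same holds for $y$. Four disjoint non-separating circles on a torus are parallel and cut it into four annuli. The two kinds of circles alternate, since $\{|x|<1\}$ contains exactly one circle over $|y|=1$.
\end{proof}

Let $a$ be a root of $\Delta$ in the unit disc. Inverting the integral $\omega=\int_a^x dx/\sqrt{\Delta}$ identifies $\Et$ with $\C/\Lambda$ for some lattice $\Lambda$, and by \cite[\S20.6]{WW},
\begin{equation}\label{eq:x}
x(\omega)=a+\frac{6\Delta'(a)}{24\wp(\omega)-\Delta''(a)}.
\end{equation}
Here $\wp$ is the Weierstrass function of $\Lambda$. Its invariants $g_2,g_3$ are polynomials in the coefficients of $\Delta$, hence in $t$. The function $y(\omega)$ is determined by $\partial_yK=x'(\omega)$. Since $x$ is even and $y$ is elliptic of order two, the involutions lift to
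\[
\iup_1(\omega)=-\omega,\qquad \iup_2(\omega)=\omega_3-\omega,
\]
where $\omega_3$ is for now defined modulo $\Lambda$. Thus $\sigma$ lifts to the translation by $\omega_3$. Choose a basis $\omega_1,\omega_2$ of $\Lambda$ such that $\omega_1$ is the period along the four circles. Locally in $t$, all these data vary holomorphically.

\subsection*{Analytic continuation}
On the cylinder $\mathcal C=\C/\omega_1\Z$, the annuli of Lemma~\ref{lem:annuli} lift to an infinite chain of annuli. Let $U_1$ be the component of $\{|x|<1\}$ that contains $0$, and $U_2$ the component of $\{|y|<1\}$ that meets $U_1$. Set
\[
V_1=U_1\setminus\overline{U_2},\qquad V_2=U_2\setminus\overline{U_1}.
\]
Let $\gamma_1$ be the boundary circle of $U_1$ lying in $U_2$, and $\gamma_2$ the boundary circle of $U_2$ lying in $U_1$. The map $\iup_1$ preserves $U_1$, and we fix $\omega_3$ so that $\iup_2$ preserves $U_2$. Each $\iup_k$ exchanges the two ends of $\mathcal C$, hence the two boundary circles of $U_k$. The words left and right will refer to Figure~\ref{fig:cyl}.

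\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (-0.8,0)--(9.8,0);
\draw (-0.8,1.2)--(9.8,1.2);
\foreach \a in {0,3,6,9} \draw[thick] (\a,0)--(\a,1.2);
\node at (1.5,0.6) {$V_1$};
\node at (4.5,0.6) {$U_1\cap U_2$};
\node at (7.5,0.6) {$V_2$};
\node[below] at (0,0) {$\iup_1(\gamma_1)$};
\node[below] at (3,0) {$\gamma_2$};
\node[below] at (6,0) {$\gamma_1$};
\node[below] at (9,0) {$\iup_2(\gamma_2)$};
\draw[<->] (0,1.45)--(6,1.45);
\node[above] at (1.5,1.45) {$U_1$};
\draw[<->] (3,1.7)--(9,1.7);
\node[above] at (7.5,1.7) {$U_2$};
\end{tikzpicture}
\caption{The cylinder $\mathcal C$, with top and bottom identified.}
\label{fig:cyl}
\end{figure}

\begin{prop}\label{prop:cont}
We have $\omega_3/\omega_1\notin\R$. There are meromorphic functions $r_1,r_2$ on $\mathcal C$, equal to $F_1(x(\omega),t)$ on $\overline{U_1}$ and to $F_2(y(\omega),t)$ on $\overline{U_2}$ respectively, such that
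\begin{equation}\label{eq:r}
r_1+r_2=M,\qquad r_1\circ\iup_1=r_1,\qquad r_2\circ\iup_2=r_2.
\end{equation}
Moreover, with $b$ the $\Lambda$-periodic function $M\circ\sigma-M\circ\iota_1$,
\begin{equation}\label{eq:diff}
r_1(\omega+\omega_3)=r_1(\omega)+b(\omega).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:oncurve}, the formulas $r_1=F_1(x)$ near $\overline{U_1}$ and $r_1=M-F_2(y)$ near $\overline{U_2}$ define a single meromorphic function. Let $\gamma=\iup_1(\gamma_1)$. For $\omega$ near $\gamma$, the point $-\omega$ is near $\gamma_1$, and $\omega+\omega_3=\iup_2(-\omega)$ lies in $U_2$. Hence
\begin{equation}\label{eq:comp}
\begin{aligned}
r_1(\omega+\omega_3)&=M(\omega+\omega_3)-F_2(y(-\omega))\\
&=M(\omega+\omega_3)-M(-\omega)+F_1(x(\omega)),
\end{aligned}
\end{equation}
which is \eqref{eq:diff}. The circle $\gamma+\omega_3$ is contained in $U_2$, so it lies strictly to the right of $\gamma$. Therefore the translation by $\omega_3$ is not a rotation of the cylinder, that is, $\omega_3/\omega_1\notin\R$. The translates of the band between $\gamma$ and $\gamma+\omega_3$ tile $\mathcal C$. This band lies in $\overline{U_1}\cup U_2$, so \eqref{eq:diff} extends $r_1$ from it to all of $\mathcal C$. Set $r_2=M-r_1$. The other claims follow from the identity theorem.
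\end{proof}

\section{From the length variable to the other two}\label{sec:t}

The following lemma uses only the functional equation.

\begin{lem}\label{lem:transfer}
Suppose that {\rm(a)} $F_1$ and $F_2$ are both $\partial_t$-finite, or that {\rm(b)} $F_1$ is D-finite. Then $Q$ is D-finite.
\end{lem}

\begin{proof}
Since $S$ is unbounded near $x=0$ and depends on both variables, there is a point with $0<|x|,|y|<1$ at which $|S|>1$ and $\partial_xS\,\partial_yS\neq0$. Near it, set
\[
f_1(x,y)=F_1\bigl(x,1/S(x,y)\bigr),\qquad f_2(x,y)=F_2\bigl(y,1/S(x,y)\bigr).
\]
By \eqref{eq:oncurve},
\begin{equation}\label{eq:plane}
f_1+f_2=M.
\end{equation}
Both $(x,1/S)$ and $(y,1/S)$ are local coordinates, so by (D2), $F_k$ is D-finite if and only if $f_k$ is. By \eqref{eq:func} and (D1), it is enough to show that $f_1$ and $f_2$ are D-finite. Under (b), this is immediate from \eqref{eq:plane}.

Under (a), the functions $(\partial_t^nF_1)(x,1/S)$, $n\geq0$, span a finite-dimensional space over $\C(x,y)$. This space contains $f_1$, and it is stable under $\partial_y$ because
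\[
\partial_y\bigl[(\partial_t^nF_1)(x,1/S)\bigr]=\partial_y(1/S)\cdot(\partial_t^{n+1}F_1)(x,1/S).
\]
So $f_1$ is $\partial_y$-finite. In the same way $f_2$ is $\partial_x$-finite. By \eqref{eq:plane}, each of $f_1$ and $f_2$ has both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
If $Q$ is $\partial_t$-finite, then so are $F_1$ and $F_2$, by \eqref{eq:sections} and (D3). Apply Lemma~\ref{lem:transfer}(a).
\end{proof}

\section{Finite group case: a Cauchy integral}\label{sec:finite}

\subsection{Strategy of the proof}
Let $G$ be finite. By Lemma~\ref{lem:sing}, the model is non-singular. We let $t$ range over a small disc centred at a point $t_0$ allowed in Section~\ref{sec:prel}. We construct an algebraic function $w$ whose fibres on $\mathcal C$ are the orbits of the group
\[
\widetilde G=\langle\iup_1,\iup_2\rangle=\{\omega\mapsto\pm\omega+m\omega_3 : m\in\Z\}.
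\]
Integrating \eqref{eq:r} against $dw/(w-w(z))$ will then express $F_1$ through integrals of algebraic functions, and such integrals are D-finite.

\subsection{Two lemmas}
Recall that for every $m\geq1$,
\begin{equation}\label{eq:mult}
\wp(m\omega)=R_m(\wp(\omega)),
\end{equation}
where $R_m$ is a non-constant rational function whose coefficients are polynomials in $g_2$ and $g_3$, see \cite[Exercise~3.7]{Si}.

\begin{lem}\label{lem:w}
There is a holomorphic map $(\omega,t)\mapsto w(\omega,t)\in\PP$, algebraic over $\C(x(\omega,t),t)$, which for each $t$ is $\omega_1$-periodic and has the orbits of $\widetilde G$ as its fibres on $\mathcal C$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:cont}, $\Lambda'=\omega_1\Z+\omega_3\Z$ is a lattice. As $\sigma$ has finite order, $\omega_3$ has rational coordinates in the basis $\omega_1,\omega_2$, and by continuity they do not depend on $t$. Choose $n\geq1$ with $n\Lambda\subset\Lambda'$ and $n\Lambda'\subset\Lambda$, and set
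\[
w(\omega)=\sum_{\lambda\in\Lambda'/n\Lambda}\wp\Bigl(\frac{\omega+\lambda}{n}\Bigr).
\]
This function is even and $\Lambda'$-periodic. It has a double pole at each point of $\Lambda'$, and no other pole. So it has order two on $\C/\Lambda'$, and its fibres are the sets $\pm z+\Lambda'$. By \eqref{eq:mult}, each term $v$ of the sum satisfies
\[
R_{n^2}(v)=\wp(n\omega+n\lambda)=\wp(n\omega)=R_n(\wp(\omega)).
\]
Hence $w$ is algebraic over $\C(\wp,t)$, and $\wp$ is algebraic over $\C(x,t)$ by \eqref{eq:x}.
\end{proof}

The second lemma is the counting argument of \cite{Li88}, in the form we need.

\begin{lem}\label{lem:int}
Let $\Phi(u,\xi,t)$ be algebraic over $\C(u,\xi,t)$ and holomorphic near $\{|u|=1\}\times\{(\xi_0,t_0)\}$. Then $I(\xi,t)=\oint_{|u|=1}\Phi\,du$ is D-finite.
\end{lem}

\begin{proof}
We may assume $\Phi\neq0$. Let $k=\C(\xi,t)$. The field $k(u,\Phi)$ is stable under $\partial_u$ and $\partial_t$. Take a basis $e_1=\Phi,e_2,\dots,e_d$ of it over $k(u)$, and a common denominator $q\in k[u]$ for the coordinates of all the $\partial_ue_l$ and $\partial_te_l$. By induction, for $i+j\leq n$ the coordinates of $q^n\partial_u^i\partial_t^j\Phi$ are polynomials in $u$ of degree $O(n)$. So these $\binom{n+2}{2}$ functions lie in a space of dimension $O(n)$ over $k$, and they are linearly dependent for large $n$.

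Write the resulting relation as $\sum_{i\geq m}\partial_u^iL_i\Phi=0$, where the $L_i$ are operators in $\partial_t$ with coefficients in $\C[\xi,t]$, and $L_m\neq0$. Then $\sum_{i\geq m}\partial_u^{i-m}L_i\Phi$ is a polynomial in $u$. Integrating over the circle kills this polynomial and the terms with $i>m$, which leaves $L_mI=0$. The same argument applies with $\partial_\xi$ in place of $\partial_t$.
\end{proof}

\subsection{Conclusion: proof of Theorem~\ref{thm:finite}}
\begin{proof}
First let $t=t_0$. Replacing $w$ by $1/(w-w_0)$ for a suitable constant $w_0$, we may assume that $w$ has no pole on $\gamma_1\cup\gamma_2$. Choose $z_0\in V_1$ such that $x'(z_0)\neq0$ and such that $w(z_0)$ is finite, is not a critical value of $w$, and is not in $w(\gamma_1\cup\gamma_2)$. These conditions persist for $(z,t)$ near $(z_0,t_0)$, where we use $\xi=x(z)$ and $t$ as coordinates.

Let $Z\subset\mathcal C$ be the orbit of $z$ under $\widetilde G$, and consider the differential
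\[
\Omega=\frac{w'(\omega)\,d\omega}{w(\omega)-w(z)}.
\]
It is invariant under $\widetilde G$ and has no pole on the four circles of Figure~\ref{fig:cyl}. Its poles are simple. They are the points of $Z$, with residue $1$, and the poles of $w$, with residues independent of $z$.

Orient the four circles in the same direction, so that the boundary of a band is its right circle minus its left circle. The map $\iup_k$ reverses this direction and preserves $r_k\Omega$. Therefore
\[
\int_{\partial V_1}r_1\Omega=\int_{\gamma_1+\gamma_2}r_1\Omega,\qquad
\int_{\partial V_2}r_2\Omega=-\int_{\gamma_1+\gamma_2}r_2\Omega.
\]
Subtract, and use $r_1+r_2=M$. Since $r_k$ is holomorphic on $\overline{V_k}$, the residue theorem gives
\begin{equation}\label{eq:cauchy}
\frac1{2\pi\mathbf i}\int_{\gamma_1+\gamma_2}M\,\Omega=\sum_{z'\in Z\cap V_1}r_1(z')-\sum_{z'\in Z\cap V_2}r_2(z')+c(t),
\end{equation}
where $c(t)$ is the contribution of the poles of $w$ and does not depend on $z$.

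Consider the left-hand side. Take $u=x(\omega)$ as variable on $\gamma_1$, and $u=y(\omega)$ on $\gamma_2$. Each of the two integrals then runs over $|u|=1$, with an integrand that is holomorphic in $(u,\xi,t)$, and algebraic by Lemma~\ref{lem:w}. By Lemma~\ref{lem:int}, the left-hand side is D-finite in $(\xi,t)$.

Consider the right-hand side. Since $Z$ avoids the four circles, the points $z'$ are the images of $z$ under finitely many elements $g\in\widetilde G$, which do not change with $(z,t)$. By \eqref{eq:r},
\[
r_1\circ\iup_1=r_1,\qquad r_1\circ\iup_2=r_1+M\circ\iup_2-M.
\]
By induction, $r_1\circ g-r_1$ is a signed sum of images of $M$ under $G$, hence a rational function of $x$ and $y$ with constant coefficients. The same then holds for $-r_2\circ g-r_1$. As $r_1(z)=F_1(\xi,t)$, the right-hand side of \eqref{eq:cauchy} equals
\[
N F_1(\xi,t)+H(\xi,t)+c(t),\qquad N=|Z\cap V_1|+|Z\cap V_2|,
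\]
with $H$ algebraic. Moreover $N\geq1$, because $z\in V_1$.

Thus $c$ is holomorphic and $NF_1(\xi,t)+c(t)$ is D-finite. By (D3) this remains true for $|\xi|<1$, and we may set $\xi=0$. Since $F_1(0,t)=0$, we find that $c$ is D-finite. So $F_1$ is D-finite, and Lemma~\ref{lem:transfer}(b) completes the proof.
\end{proof}

\section{Infinite group case}\label{sec:infinite}

We begin with a lemma that holds whatever the group.

\begin{lem}\label{lem:irrat}
Let $t\in(0,1)$ be as in Section~\ref{sec:prel}. Then $F_1(\cdot,t)$ and $F_2(\cdot,t)$ are not both rational.
\end{lem}

\begin{proof}
The closed convex set $\{(u,v)\in\R^2 : S(e^u,e^v)\leq1/t,\ u+v\geq0\}$ contains the origin, and it is compact. Indeed, otherwise it would contain a ray $\R_{\geq0}(u,v)$. Then $ui+vj\leq0$ for every step $(i,j)$, and (H) would force $u=v<0$.

Let $(\log\alpha,\log\beta)$ maximize $u+v$ on this set. Since $S(1,1)<1/t$, the maximum is positive and $tS(\alpha,\beta)=1$. The gradient of the convex function $S(e^u,e^v)$ at this point is non-zero, because the point is not a minimum. So it is a positive multiple of $(1,1)$. In other words, the numbers $td_{i,j}\alpha^i\beta^j$ are the transition probabilities of a random walk whose drift has two positive coordinates.

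Started at $P_0$, this walk stays in $\N^2$ forever with positive probability. Indeed, by the strong law of large numbers, this is true from any point far enough from both axes, and it remains to reach such a point. By (H), $\mathcal S$ contains $(1,1)$, $(1,0)$ or $(0,1)$. In the last two cases, take that step twice, and then a step that increases the other coordinate. In every case we obtain a path that stays in $\N^2$ and increases both coordinates, and we can repeat it.

For the new walk, an exit path of length $n$ ending at $(i,j)$ has its original probability multiplied by $t^n\alpha^{i-i_0}\beta^{j-j_0}$. Summing over exit paths, we see that the series $F_1(\alpha,t)$ and $F_2(\beta,t)$ converge, and that
\begin{equation}\label{eq:strict}
F_1(\alpha,t)+F_2(\beta,t)=M(\alpha,\beta)\,\mathbb P(\text{the new walk leaves }\N^2)<M(\alpha,\beta).
\end{equation}
Suppose that both functions are rational. Then \eqref{eq:oncurve}, which holds on a non-empty open subset of the irreducible curve $\Et$, holds on all of it as an identity of rational functions. By Abel's theorem, these functions are finite at $\alpha$ and $\beta$, where they equal the sums of their series. As $(\alpha,\beta)\in\Et$, this contradicts \eqref{eq:strict}.
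\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
By symmetry it is enough to treat the variable $x$. Suppose that $G$ is infinite and that $Q$ is $\partial_x$-finite. By \eqref{eq:sections} and (D3), $F_1$ is $\partial_x$-finite. Avoiding countably many values, fix $t\in(0,1)$ such that $\sigma$ has infinite order on $\Et$ and such that $F_1(\cdot,t)$ satisfies a non-zero linear differential equation over $\C(x)$. We shall contradict Lemma~\ref{lem:irrat}. Recall that a meromorphic solution of a monic linear differential equation can have poles only at poles of the coefficients.

\smallskip
\emph{Non-singular models.} In the variable $\omega$, the equation for $F_1$ becomes a monic linear equation for $r_1$, with $\Lambda$-periodic meromorphic coefficients. It is therefore also satisfied by
\[
h(\omega)=r_1(\omega+\omega_2)-r_1(\omega),
\]
so $h$ has finitely many poles modulo $\Lambda$. By \eqref{eq:diff}, $h$ has period $\omega_3$, which has infinite order modulo $\Lambda$. Hence $h$ has no pole at all. Having the periods $\omega_1$ and $\omega_3$, with $\omega_3/\omega_1\notin\R$, it is constant. Since $r_1$ is even, $h(-\omega-\omega_2)=-h(\omega)$, and so $h=0$.

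Thus $r_1$ and $r_2=M-r_1$ are meromorphic functions on $\Et$. They are invariant under $\iota_1$ and $\iota_2$ respectively, so they are rational functions of $x$ and of $y$ respectively. This contradicts Lemma~\ref{lem:irrat}.

\smallskip
\emph{Singular models.} Use the coordinate $s$ of Lemma~\ref{lem:sing}. The function $F_1(x(s))$ is defined near $s=0$ and near $s=\infty$. In both places, the computation \eqref{eq:comp} shows that it satisfies
\[
r(ps)=r(s)+b(s),
\]
where $b=M\circ\sigma-M\circ\iota_1$ is rational in $s$. Through this equation, the germ at $0$ extends to a meromorphic function $r_0$ on $\C$, and the germ at $\infty$ extends to $r_\infty=r_0\circ\iota_1$ on $\PP\setminus\{0\}$.

The difference $h=r_\infty-r_0$ satisfies $h(ps)=h(s)$ on $\C^*$. It also satisfies a linear differential equation over $\C(s)$, so it has finitely many poles, and therefore none. Being holomorphic on the torus $\C^*/p^{\Z}$, it is constant. Since $h\circ\iota_1=-h$, it is zero.

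Thus $r_0$ is rational in $s$ and invariant under $\iota_1$. The rational function $M-r_0$ equals $F_2(y(s))$ near $0$ and near $\infty$, so it is invariant under $\iota_2$. Again $F_1(\cdot,t)$ and $F_2(\cdot,t)$ are both rational, which contradicts Lemma~\ref{lem:irrat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:finite} shows that (1) implies (2), (3) and (4). Theorem~\ref{thm:t} shows that (4) implies (2). Theorem~\ref{thm:infinite} shows that each of (2) and (3) implies (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} A.~Bostan and M.~Kauers. The complete generating function for Gessel walks is algebraic. \emph{Proc. Amer. Math. Soc.} 138 (2010), 3063--3078.

\bibitem{BMM} M.~Bousquet-M\'elou and M.~Mishna. Walks with small steps in the quarter plane. \emph{Contemp. Math.} 520 (2010), 1--39.

\bibitem{DrRa} V.~Dragovi\'c and M.~Radnovi\'c. The weighted walks in quadrant with finite groups: an algebro-geometric approach. arXiv:2609.04657, 2026.

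\bibitem{Dr} T.~Dreyfus. Differential algebraic generating functions of walks in the quarter plane. \emph{S\'em. Lothar. Combin.} 87B (2023), Art.~10.

\bibitem{DEPR} T.~Dreyfus, A.~Elvey Price and K.~Raschel. Enumeration of weighted quadrant walks: criteria for algebraicity and D-finiteness. arXiv:2409.12806, 2024.

\bibitem{DH} T.~Dreyfus and C.~Hardouin. Length derivative of the generating function of walks confined in the quarter plane. \emph{Confluentes Math.} 13 (2021), no.~2, 39--92.

\bibitem{DHRS} T.~Dreyfus, C.~Hardouin, J.~Roques and M.~F. Singer. Walks in the quarter plane: genus zero case. \emph{J. Combin. Theory Ser. A} 174 (2020), 105251.

\bibitem{DR} T.~Dreyfus and K.~Raschel. Differential transcendence \& algebraicity criteria for the series counting weighted quadrant walks. \emph{Publ. Math. Besan\c{c}on} (2019), no.~1, 41--80.

\bibitem{EP} A.~Elvey Price. Enumeration of three quadrant walks with small steps and walks on other $M$-quadrant cones. arXiv:2204.06847, 2022.

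\bibitem{EHR} A.~Elvey Price, E.~Humbert and K.~Raschel. On the finiteness of the group associated with weighted walks in multidimensional orthants. Extended abstract, FPSAC 2026. arXiv:2512.24027.

\bibitem{FIM} G.~Fayolle, R.~Iasnogorodski and V.~Malyshev. \emph{Random walks in the quarter plane}. Second edition, Springer, 2017.

\bibitem{GR} R.~Garbit and K.~Raschel. The generating function of the survival probabilities in a cone is not rational. arXiv:2111.05027, 2021.

\bibitem{Ha} C.~Hardouin. On the D-finiteness of generating functions counting small steps walks in the quadrant. arXiv:2509.22464, 2025.

\bibitem{HS} C.~Hardouin and M.~F. Singer. On differentially algebraic generating series for walks in the quarter plane. \emph{Selecta Math. (N.S.)} 27 (2021), Paper No.~89.

\bibitem{IL} I.~Ignatiouk-Robert and C.~Loree. Martin boundary of a killed random walk on a quadrant. \emph{Ann. Probab.} 38 (2010), 1106--1142.

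\bibitem{KR} I.~Kurkova and K.~Raschel. On the functions counting walks with small steps in the quarter plane. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 116 (2012), 69--114.

\bibitem{Li88} L.~Lipshitz. The diagonal of a D-finite power series is D-finite. \emph{J. Algebra} 113 (1988), 373--378.

\bibitem{Li89} L.~Lipshitz. D-finite power series. \emph{J. Algebra} 122 (1989), 353--373.

\bibitem{MM} S.~Melczer and M.~Mishna. Singularity analysis via the iterated kernel method. \emph{Combin. Probab. Comput.} 23 (2014), 861--888.

\bibitem{MR} M.~Mishna and A.~Rechnitzer. Two non-holonomic lattice walks in the quarter plane. \emph{Theoret. Comput. Sci.} 410 (2009), 3616--3630.

\bibitem{Ra} K.~Raschel. Counting walks in a quadrant: a unified approach via boundary value problems. \emph{J. Eur. Math. Soc.} 14 (2012), 749--777.

\bibitem{Si} J.~H. Silverman. \emph{The arithmetic of elliptic curves}. Second edition, Springer, 2009.

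\bibitem{WW} E.~T. Whittaker and G.~N. Watson. \emph{A course of modern analysis}. Fourth edition, Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
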